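# Exact statistics of local time in the symmetric exclusion process with quenched and correlated initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fraction of time $R$ for which the origin is occupied in the one-dimensional symmetric simple exclusion process. At long times $T$ its distribution behaves as $e^{-\sqrt T s(R)}$, where $s(R)$ depends on the initial condition. So far $s(R)$ has been found only for the equilibrium (annealed) initial condition, and within the macroscopic fluctuation theory (MFT). We calculate it for a two-parameter family of initial ensembles, with arbitrary mean density and adjustable density fluctuations. The family contains the annealed ensembles and the quenched initial condition at half filling. We also prove the result from the microscopic dynamics, for every value of the bias conjugate to $R$. The proof shows that the MFT equations have a unique regular solution, that this solution gives the large deviations of the lattice process, and that its scattering data contain at most one soliton.

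## 1. Introduction

A one-dimensional diffusive gas never forgets how it was prepared. Initial states with the same mean density, but different density fluctuations, produce different statistics of time-integrated observables at arbitrarily long times [1,2]. A basic observable of this kind is the local time, the total time that particles spend at a given point.

Burenev, Majumdar and Rosso [3] found the large deviations of the local time of independent Brownian particles, for quenched and annealed initial conditions. Smith and Meerson [4] formulated the problem for general lattice gases in the macroscopic fluctuation theory (MFT) [5]. They solved it for independent walkers and obtained the variance for interacting gases. The third cumulant in equilibrium was addressed in Ref. [6]. Very recently, Meerson and Smith calculated the complete *annealed* large-deviation function of the symmetric simple exclusion process (SSEP) [7] and, assuming mirror symmetry, of the Kipnis–Marchioro–Presutti (KMP) model [8]. They worked within the MFT and used the inverse scattering method [9,10]. On the rigorous side, Landim [11] proved a large-deviation principle for the SSEP in equilibrium, with a rate function given by a variational problem.

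Here we go beyond these results in two directions:

(i) We obtain the complete large-deviation function of the SSEP for every initial ensemble built of independent, identically distributed pairs of sites. These ensembles form a two-parameter family, in which the solution of Ref. [7] occupies a curve. One corner of the family is the quenched initial condition at half filling. To our knowledge, this is the first complete quenched local-time statistics of an interacting gas.

(ii) We prove the formulas for the lattice process itself, which makes the annealed result of Ref. [7] rigorous as well. Neither the validity of the MFT, nor the existence of its solution, nor the number of solitons is assumed. The justification of the MFT also covers the quenched initial condition at every density.

Two ingredients of the calculation are borrowed. The integrability of the local-time source, and a virial relation that reduces the problem to one terminal density, are due to Meerson and Smith [7,8]. The closure of a half-line scattering problem by a matrix that anticommutes with the initial spin field is due to McCulloch [12], who studied the current into a reservoir for half-filled initial states. We show that such a matrix exists at every density, and we identify all ensembles that possess one.

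Section 2 defines the model and states the general properties of the MFT problem. Section 3 gives the exact solution and compares it with earlier results. Section 4 deals with typical fluctuations, and Sec. 5 is a summary. The proofs of the general properties are in the Appendices.

## 2. Model, basic definitions and governing equations

In the SSEP the occupation numbers $\eta_i\in\{0,1\}$, $i\in\mathbb Z$, at the two ends of each bond are exchanged at unit rate. The rescaled local time and its scaled cumulant generating function (SCGF) are

$$R=\frac1T\int_0^T\eta_0(t)\,dt,\qquad \mu(\Lambda)=\lim_{T\to\infty}\frac1{\sqrt T}\ln\left\langle e^{\sqrt T\Lambda R}\right\rangle .\tag{1}$$

Of the initial ensemble we require only that

$$\lim_{N\to\infty}\frac1N\ln\Big\langle \exp\sum_i f(i/N)\,\eta_i(0)\Big\rangle=\int_{-\infty}^\infty g(f(x))\,dx\tag{2}$$

for every continuous, exponentially decaying $f$. Here $g$ is a smooth convex function with $g(0)=0$ and $0<g'<1$. The mean density is $n_0=g'(0)$, and $\chi=g''(0)$ measures the initial density fluctuations.

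The quenched initial condition has $g(p)=n_0p$. It is realized by any deterministic configuration with density $n_0$ on both half-lines, including almost every frozen sample of the equilibrium state.

Now let the pairs of sites $(2i,2i+1)$ independently hold $0$, $1$ or $2$ particles with probabilities $w_0$, $w_1$, $w_2$. Then

$$g(p)=\tfrac12\ln\left(w_0+w_1e^p+w_2e^{2p}\right),\qquad n_0=w_2+w_1/2\in(0,1).\tag{3}$$

We call any ensemble with this $g$ a *pair ensemble*. The solution will involve $m=2n_0-1=w_2-w_0$ and the polynomial

$$\Phi(E)=(1-w_1E)^2-4w_0w_2E^2=(1-c_+E)(1-c_-E),\qquad c_\pm=w_1\pm2\sqrt{w_0w_2}.\tag{4}$$

Since $1-c_+=(\sqrt{w_0}-\sqrt{w_2})^2$, we have $|c_-|\le c_+\le1$, and $c_+=1$ only at half filling. The function $\Phi$ decreases from $1$ to $0$ on $[0,1/c_+]$, and $\Phi(1)=m^2$. Table 1 lists some examples.

| Ensemble | $(w_0,w_1,w_2)$ | $\Phi(E)$ |
|---|---|---|
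| Annealed | $((1-n_0)^2,\ 2n_0(1-n_0),\ n_0^2)$ | $1-4n_0(1-n_0)E$ |
| Quenched, $n_0=1/2$ | $(0,1,0)$ | $(1-E)^2$ |
| At most one particle per pair | $(1-2n_0,\ 2n_0,\ 0)$ | $(1-2n_0E)^2$ |
| Dimers | $(1-n_0,\ 0,\ n_0)$ | $1-4n_0(1-n_0)E^2$ |

*Table 1. Four pair ensembles.*

Measure time in units of $T$ and distance in units of $\sqrt T$. The MFT equations [4] for the optimal density $q$ and the conjugate field $p$ are

$$q_t=-j_x,\qquad j=-q_x+2q(1-q)p_x,\tag{5}$$

$$p_t=-p_{xx}-(1-2q)p_x^2-\Lambda\delta(x),\tag{6}$$

with

$$q(x,0)=g'(p(x,0)),\qquad p(x,1)=0 .\tag{7}$$

We call a solution *regular* if it has three properties:

- It is continuous on $\mathbb R\times[0,1]$, with $0<q<1$.
- It is smooth on each closed half-line for $0<t<1$.
- The functions $q-n_0$, $p$, $q_x$ and $p_x$ are bounded and decay faster than any exponential of $|x|$, uniformly in $t$.

The following statements hold for every real $\Lambda$ and every ensemble obeying Eq. (2).

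**(a)** Equations (5)–(7) have exactly one regular solution. It is even in $x$, minimizes the biased MFT action, and depends continuously on $\Lambda$ and, for pair ensembles, on $w_0,w_1,w_2$ (Appendix A).

**(b)** The limit in Eq. (1) exists and equals

$$\mu(\Lambda)=\int_{-\infty}^\infty g(p(x,0))\,dx+\int_0^1dt\int_{-\infty}^\infty q^2p_x^2\,dx\tag{8}$$

(Appendix B). It is continuously differentiable, with $\mu'(\Lambda)=R(\Lambda)\equiv\int_0^1q(0,t)\,dt$ (Appendix A).

**(c)** The terminal density $r=q(0,1)$ determines $\mu$ through

$$\frac{d}{d\Lambda}(\Lambda\mu)=2\Lambda r\tag{9}$$

(Appendix C). For the annealed ensemble this is the virial relation of Refs. [7,8].

By the Gärtner–Ellis theorem [13], an SCGF that is finite and differentiable on the whole real line implies a large-deviation principle, whose rate function is its Legendre transform. Statement (b) therefore gives the precise meaning of $\mathcal P(R)\sim e^{-\sqrt T s(R)}$, with $s=\Lambda R(\Lambda)-\mu(\Lambda)$.

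Because the solution is even, we can work on $x>0$ with the boundary conditions

$$p_x(0,t)=-h,\qquad j(0,t)=0,\qquad h\equiv\Lambda/2 .\tag{10}$$

## 3. Complete statistics of the local time for pair ensembles

### 3.1. General

We use the Landau–Lifshitz form of the MFT equations [12,14]. Define

$$S=\begin{pmatrix}1-2q&2(1-q)e^p\\2qe^{-p}&2q-1\end{pmatrix},\qquad S^2=1,\tag{11}$$

$$J=S_xS=2\begin{pmatrix}j&-e^p[q_x+(1-q)(1-2q)p_x]\\e^{-p}[q_x-q(1-2q)p_x]&-j\end{pmatrix}.\tag{12}$$

For $x>0$, Eqs. (5) and (6) give $S_t=J_x$. Since $[S,J]=-2S_x$, this is the compatibility condition of

$$\Psi_x=\frac\zeta2S\Psi,\qquad \Psi_t=V(\zeta)\Psi,\qquad V(\zeta)=\frac\zeta2J-\frac{\zeta^2}2S,\tag{13}$$

where $\zeta$ is the spectral parameter.

Substituting Eq. (10) into Eq. (12), we find $J=\frac h2[\sigma_3,S]$ at $x=0$, where $\sigma_3=\mathrm{diag}(1,-1)$. In particular $\{J,\sigma_3\}=0$ there. It follows that

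$$V(\zeta)K=KV(-\zeta)\quad\text{at }x=0,\qquad K=\zeta-h\sigma_3 .\tag{14}$$

Let $W(x)$ solve the first of Eqs. (13) with $W(0)=1$, and let $S_\infty$ be the value of $S$ at $q=n_0$, $p=0$. The rapid decay of the fields ensures that

$$F(\zeta,t)=\lim_{x\to\infty}e^{-\zeta xS_\infty/2}\,W(x)$$

exists for all complex $\zeta$. It has unit determinant and is continuous on $0\le t\le1$. Compatibility gives $W_t=V|_xW-WV|_0$, and hence $F_t=-\frac{\zeta^2}2S_\infty F-FV|_0$.

By Eq. (14), the unknown matrix $V|_0$ drops out of the evolution of Sklyanin's double-row matrix [15]:

$$M=F(\zeta,t)\,K\,F(-\zeta,t)^{-1},\qquad M_t=\frac{\zeta^2}2[M,S_\infty],\qquad\det M=\zeta^2-h^2 .\tag{15}$$

Matrix elements of $M$ will refer to the basis $(1-n_0,n_0)^{\mathsf T}$, $(1,-1)^{\mathsf T}$. In this basis $S_\infty=\mathrm{diag}(1,-1)$, so $M_{11}$ and $M_{22}$ are conserved, while $\partial_tM_{12}=-\zeta^2M_{12}$. Also,

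$$K=\begin{pmatrix}\zeta+hm&-2h\\-2hn_0(1-n_0)&\zeta-hm\end{pmatrix},\qquad S(x,1)=\begin{pmatrix}1&0\\-2[q(x,1)-n_0]&-1\end{pmatrix}.\tag{16}$$

### 3.2. Conditions at the final and initial times

At $t=1$ the scattering problem is triangular. Define

$$\hat q(\zeta)=\int_0^\infty e^{-\zeta x}[q(x,1)-n_0]\,dx,\qquad A(\zeta)=\zeta+hm+2h\zeta\hat q(\zeta).\tag{17}$$

Both functions are entire. Integration of Eq. (13) shows that $F(\zeta,1)$ is lower triangular, with unit diagonal and lower-left element $-\zeta\hat q(-\zeta)$. Thus $M_{11}=A(\zeta)$, $M_{22}=-A(-\zeta)$ and $M_{12}=-2h$ at $t=1$. Evolving back to $t=0$, we obtain

$$M_{11}=A(\zeta),\qquad M_{22}=-A(-\zeta),\qquad M_{12}=-2he^{\zeta^2}\qquad(t=0).\tag{18}$$

The remaining element $M_{21}$ is fixed by the initial condition. For a pair ensemble, $q=g'(p)$ can be written as

$$q\,(2w_0+w_1e^p)=(1-q)\,e^p\,(w_1+2w_2e^p).\tag{19}$$

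The key point is that this relation is *linear* in the elements of $S$. In the basis of Eq. (11) it reads $\mathrm{tr}(\Omega S)=0$, where

$$\Omega=\begin{pmatrix}-w_1/2&w_0\\-w_2&w_1/2\end{pmatrix}.\tag{20}$$

Both matrices are traceless, so $\Omega$ anticommutes with $S(x,0)$ for all $x$, and with $S_\infty$.

We can now argue as in Ref. [12]. The matrices $\Omega W(x;\zeta)$ and $W(x;-\zeta)\Omega$ solve the same differential equation and agree at $x=0$. Hence $\Omega F(\zeta,0)=F(-\zeta,0)\Omega$, and

$$\mathrm{tr}(M\Omega)=\mathrm{tr}\left[F(\zeta,0)\,K\Omega\,F(\zeta,0)^{-1}\right]=\mathrm{tr}(K\Omega)=hw_1\qquad(t=0).\tag{21}$$

In the basis of Eq. (16), $\Omega$ has zero diagonal, $\Omega_{12}=-1$ and $\Omega_{21}=-\Delta/4$, where $\Delta=w_1^2-4w_0w_2$. Equations (18) and (21) therefore give $M_{21}=h(\Delta e^{\zeta^2}/2-w_1)$ at $t=0$. Evaluating $\det M$, we arrive at a closed equation for the terminal density profile:

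$$A(\zeta)A(-\zeta)=h^2\Phi\big(e^{\zeta^2}\big)-\zeta^2 .\tag{22}$$

No other ensembles allow this closure. Suppose that a nonzero constant matrix anticommutes with $S$ whenever $q=g'(p)$. We may take it real. It is traceless, so it has the form (20) with real $w$'s, and Eq. (19) holds for all $p$. As $0<q<1$, the two brackets in Eq. (19) that contain the $w$'s always have the same sign. If they are proportional, the ensemble is annealed. Otherwise neither can vanish, so the $w$'s have a common sign and $g$ is given by Eq. (3).

### 3.3. The large-deviation function

To solve Eq. (22) we must find the zeros of $A$ in the right half-plane, which correspond to solitons. Suppose first that $hm\ne0$. Integration by parts in Eq. (17) gives

$$A(\zeta)=\zeta+h(2r-1)+2h\int_0^\infty e^{-\zeta x}q_x(x,1)\,dx .\tag{23}$$

The bounds of Appendix A are uniform on bounded intervals of $h$. On such intervals, therefore, $A-\zeta=O(h)$ uniformly in $\mathrm{Re}\,\zeta\ge0$, and no zero can arrive from infinity. No zero can cross the imaginary axis either, since $|A(ik)|^2=k^2+h^2\Phi(e^{-k^2})>0$. By the continuity in statement (a), the number of zeros depends only on the sign of $h$.

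For small $h$ we have $|2h\zeta\hat q|<|\zeta+hm|$ on the imaginary axis and on a large semicircle. Rouché's theorem then shows that there is no zero for $hm>0$ and exactly one for $hm<0$.

This single zero $\kappa$ is real, because $A$ is real on the real axis. It is continuous in $h$ and tends to $0$ with $h$. By Eq. (22) it obeys

$$\kappa^2=h^2\Phi\big(e^{\kappa^2}\big),\qquad 0<\kappa<\sqrt{-\ln c_+}\qquad(hm<0).\tag{24}$$

The upper bound holds because $\Phi$ vanishes at that point, so $\kappa$ cannot reach it. Since $\Phi$ decreases on this interval, Eq. (24) determines $\kappa$ uniquely. For $hm\ge0$ we put $\kappa=0$.

The function

$$B(\zeta)=\frac{A(\zeta)}{\zeta+|hm|}\,\frac{\zeta+\kappa}{\zeta-\kappa}$$

is analytic and nonzero for $\mathrm{Re}\,\zeta\ge0$, and equals $1+O(1/\zeta)$ there. Cauchy's formula gives

$$\ln B(\zeta)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln|B(ik)|^2}{\zeta-ik}\,dk,\qquad |B(ik)|^2=\frac{1+u^2}{1+h^2m^2/k^2},$$

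where

$$u(k)=\frac{|h|}{|k|}\sqrt{\Phi\big(e^{-k^2}\big)} .\tag{25}$$

The denominator of $|B(ik)|^2$ contributes $-\ln(1+|hm|/\zeta)$ to $\ln B$. Thus

$$A(\zeta)=\zeta\,\frac{\zeta-\kappa}{\zeta+\kappa}\,\exp\left[\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln(1+u^2)}{\zeta-ik}\,dk\right],\qquad\mathrm{Re}\,\zeta>0 .\tag{26}$$

Equation (26) extends to $m=0$ by continuity in the $w$'s, on approaching half filling from the side $hm>0$. Together with Eq. (17), it gives the Laplace transform of the optimal density profile at $t=1$. Comparing Eqs. (23) and (26) at $\zeta\to+\infty$, we obtain

$$2\Lambda r=\Lambda+\frac1\pi\int_{-\infty}^\infty\ln(1+u^2)\,dk-4\kappa .\tag{27}$$

It remains to integrate Eq. (9). Since $u\propto|h|$, the logarithm integrates in closed form. The $\kappa$ term is integrated by parts, using $|h|=\kappa/\sqrt{\Phi(e^{\kappa^2})}$. With the notation

$$\psi(u)=\frac{\arctan u}{u},\qquad Y=\frac1{|h|}\int_0^\kappa\frac{y\,dy}{\sqrt{\Phi(e^{y^2})}},$$

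our main result is

$$\boxed{\ \mu(\Lambda)=\frac\Lambda2+\frac1\pi\int_{-\infty}^\infty\left[\ln(1+u^2)+2\psi(u)-2\right]dk-4\kappa+4Y\ }\tag{28}$$

It holds for every pair ensemble and every real $\Lambda\neq0$, and $\mu(0)=0$. The relations $\Lambda R=2\Lambda r-\mu$ and $s=\Lambda R-\mu$ give the large-deviation function in parametric form:

$$R=\frac12+\frac2{\pi\Lambda}\int_{-\infty}^\infty[1-\psi(u)]\,dk-\frac{4Y}\Lambda,\tag{29}$$

$$s=\frac1\pi\int_{-\infty}^\infty\left[4-4\psi(u)-\ln(1+u^2)\right]dk+4\kappa-8Y .\tag{30}$$

As $\Lambda$ runs over the real line, $R$ covers the interval $(0,1)$. At the lower edge we find (Appendix D)

$$s(0)=\frac{\mathrm{Li}_{3/2}(c_+)+\mathrm{Li}_{3/2}(c_-)}{\sqrt\pi}+4\,\theta(m)\sqrt{-\ln c_+}\,,\tag{31}$$

where $\theta$ is the step function, and

$$s(0)-s(R)\simeq\begin{cases}2\sqrt{2R\ln(1/w_0)}\,,&w_0>0,\\[1mm]2\sqrt{2R\ln(1/R)}\,,&w_0=0,\end{cases}\qquad R\to0 .\tag{32}$$

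The form of the tail thus depends on whether the initial ensemble allows a macroscopic void. The upper edge follows from the particle–hole symmetry $R\to1-R$, $w_0\leftrightarrow w_2$.

### 3.4. Quenched initial condition

For any deterministic half-filled initial state, such as the alternating one, we have $\kappa=Y=0$. Equation (28) becomes

$$\mu(\Lambda)=\frac\Lambda2+\frac1\pi\int_{-\infty}^\infty\left[\ln(1+u^2)+\frac{2\arctan u}u-2\right]dk,\qquad u=\frac{\Lambda\,(1-e^{-k^2})}{2k}.\tag{33}$$

The function $s(R)$ is symmetric about $R=1/2$. Its edge values are $s(0)=s(1)=2\,\mathrm{Li}_{3/2}(1)/\sqrt\pi\simeq2.948$, and its tails are given by the second line of Eq. (32).

For the integrated current at half filling, the quenched and annealed SCGFs are proportional [1]. No such relation holds for the local time. The ratio of the quenched and annealed actions is $1/(2-\sqrt2)\simeq1.71$ near $R=1/2$ (see Sec. 4), but equals $2$ at the edges.

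Away from half filling the quenched ensemble is not a pair ensemble, and we obtain only bounds. For $n_0<1/2$,

$$2n_0\,\mu_{\rm I}(\Lambda)\le\mu_{\rm quenched}(\Lambda)\le\mu_{\rm II}(\Lambda),\tag{34}$$

where $\mu_{\rm I}$ is given by Eq. (33), and $\mu_{\rm II}$ by Eq. (28) with the third row of Table 1. Both bounds follow from the variational principle of Appendix A. For the lower one, multiply the optimal half-filled density and current by $2n_0$, which multiplies the action by at most $2n_0$. For the upper one, note that a flat initial profile costs nothing in any ensemble with mean density $n_0$.

### 3.5. Connection with results of Refs. [7,8,12]

For the first row of Table 1, Eq. (27) is equivalent to Eq. (30) of Ref. [7], and Eq. (31) reproduces the edge values found there.

At half filling, Eq. (31) becomes $[\mathrm{Li}_{3/2}(1)+\mathrm{Li}_{3/2}(2w_1-1)]/\sqrt\pi$. For $w_1\ge1/2$ this is twice the half-line survival exponent obtained by McCulloch [12], as expected for a target approached from both sides. The annealed survival exponent goes back to Grabsch *et al.* [16].

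The term of $\Phi$ quadratic in $E$ can be checked independently at every density. The annealed optimal history is symmetric under time reversal [7,8]. At its midpoint it therefore obeys

$$2p=\ln\frac{q}{1-q}-\ln\frac{n_0}{1-n_0},$$

which is the initial condition (7) for dimers. Hence the second half of an annealed history solves the dimer problem, and $r_{\rm dimers}(\Lambda)=r_{\rm annealed}(\sqrt2\Lambda)$. Equation (27) satisfies this relation.

## 4. Typical fluctuations of local time

We define the scaled cumulants by the expansion $\mu=\sum_nC_n\Lambda^n/n!$. The polynomial (4) can be rewritten as

$$\Phi-m^2=4n_0(1-n_0)(1-E)^2+4\chi E(1-E).$$

Expanding Eq. (27) to second order in $\Lambda$, we find $C_1=n_0$ and

$$C_2=\frac1{6\pi}\int_{-\infty}^\infty\frac{\Phi(e^{-k^2})-m^2}{k^2}\,dk=\frac4{3\sqrt\pi}\left[(2-\sqrt2)\,n_0(1-n_0)+(\sqrt2-1)\,\chi\right].\tag{35}$$

For $\chi=0$ and $\chi=n_0(1-n_0)$ this reproduces the quenched and annealed variances of Ref. [4]. A linear dependence on $\chi$ is familiar from the variance of the current [2].

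In the quenched case all cumulants are explicit. The integrand of Eq. (33) equals $\sum_{n\ge1}(-1)^{n-1}u^{2n}/[n(2n+1)]$ for small $\Lambda$. We integrate term by term, using the analytic continuation in $n$ of $\int|k|^{-2n}e^{-lk^2}dk=\Gamma(\frac12-n)\,l^{n-1/2}$. The odd cumulants beyond the mean vanish, and

$$C_{2n}=\frac{(-1)^{n-1}(2n)!\,\Gamma(\frac12-n)}{4^n\,\pi\,n(2n+1)}\sum_{l=1}^{2n}(-1)^l\binom{2n}l\,l^{\,n-1/2}.\tag{36}$$

In particular,

$$C_2=\frac{2-\sqrt2}{3\sqrt\pi},\qquad C_4=-\frac{4\,(1+3\sqrt2-3\sqrt3)}{5\sqrt\pi}.$$

## 5. Summary

We determined the long-time distribution of the local time of the SSEP for all pair ensembles, which include the annealed ensembles and the quenched half-filled state. The initial condition enters through the mean density and one quadratic polynomial. The result, Eqs. (28)–(30), was derived from the lattice dynamics and holds for the whole range of local times.

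For the quenched state away from half filling we proved that the MFT is exact and obtained explicit bounds, but not a closed formula. Section 3.2 shows that a closed formula would require a different mechanism. A step-like initial density, which destroys the mirror symmetry, also remains open. So does a proof of mirror symmetry for the KMP model, where the last term of our identity (A.4) would have the opposite sign.

## Appendix A. Existence and uniqueness of the optimal history

### A.1. Existence

Let $\mathrm{logit}\,q=\ln[q/(1-q)]$, and put $a=\mathrm{logit}\,q-\mathrm{logit}\,n_0-p$ and $b=1-2q$. On $x>0$, Eqs. (5)–(7) and (10) become

$$-p_t=p_{xx}+bp_x^2,\qquad a_t=a_{xx}+ba_x^2,\qquad p_x(0,t)=a_x(0,t)=-h,\tag{A.1}$$

with $p(x,1)=0$ and $a(x,0)=\gamma(p(x,0))$. The function $\gamma(p)=\mathrm{logit}\,g'(p)-\mathrm{logit}\,n_0-p$ is smooth and vanishes at $p=0$.

Regard $b$ temporarily as a given Hölder continuous function with $|b|\le1$. Up to time reversal, both equations then have the form

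$$y_t=y_{xx}+by_x^2,\qquad y_x(0,t)=-h,\qquad y(x,0)=y_0(x),\tag{A.2}$$

where $y_0$ is Lipschitz and decays faster than any exponential. We derive bounds on $y$ that do not depend on $b$.

*Amplitude.* The functions $\xi=e^{\pm y}-1$ obey $\xi_t\le\xi_{xx}$, and $-\xi_x\le|h|(1+\xi)$ at $x=0$. For any $L>2|h|$ and sufficiently large $C_L$, the function $C_Le^{L^2t-Lx}$ is a supersolution of this linear problem and dominates $\xi$ at $t=0$. The comparison principle gives $|y|\le C_Le^{L^2-Lx}$.

*Gradient.* Put

$$z=y-h\int_0^t\frac{e^{-x^2/4t'}}{\sqrt{\pi t'}}\,dt' .$$

The subtracted term solves the heat equation, and its slope is $-h\,\mathrm{erfc}(x/2\sqrt t)$. Hence $z_x(0,t)=0$, and the even extension of $z$ obeys $|z_t-z_{xx}|\le2z_x^2+2h^2$ on the whole line.

We use Kruzhkov's doubling argument [17]. Let $\omega(d)=\frac15\ln(1+\beta d)$, so that $\omega''=-5\omega'^2$. Define $d_0$ by $\omega(d_0)=2\sup|z|+1$. Choose $\beta$ so large that $\omega'\ge\max(|h|,\sup|y_0'|)$ on $[0,d_0]$. Consider

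$$Z=\pm[z(x,t)-z(x',t)]-\omega(x-x'),\qquad0\le x-x'\le d_0 .$$

This function is nonpositive at $t=0$, on both edges of the strip, and at infinity. At a positive maximum we would have $|z_x|=\omega'$ at both $x$ and $x'$. Then $Z_t\le2\omega''+8\omega'^2<0$, which is impossible. Thus $|z_x|\le\beta/5$.

*Solvability of Eq. (A.2).* Replace $y_x^2$ by its minimum with a large constant. The nonlinearity is then globally Lipschitz, and Duhamel iteration produces a solution. It is classical for $t>0$ by the interior Schauder estimates [18]. The truncated equation still has the form (A.2) with $|b|\le1$. The bounds above apply to it, so the truncation is never active.

The difference of two solutions obeys a linear equation with bounded drift. The maximum principle then gives uniqueness and continuous dependence on $b$ and $y_0$.

Since $z_t-z_{xx}$ is bounded, Duhamel's formula shows that $y$ is uniformly $\frac12$-Hölder in $t$. If $y_0'$ is Hölder on $x>0$, as it is in both our applications, it also shows that $y_x$ is uniformly Hölder in $x$ for $x\ge1$. Interpolation with the amplitude bound shows that $y_x$ decays faster than any exponential.

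*Fixed point.* Consider the set of functions $b$ with $|b|\le1$ and

$$|b(x,t)-b(x',t')|\le C_*\left(|x-x'|+|t-t'|^{1/2}\right).$$

It is convex, and compact under locally uniform convergence. Given $b$ in this set, solve for $p$, then for $a$, and form the new function $1-2q$ from $a+p$. This map is continuous. Our bounds do not depend on $b$, so for large $C_*$ it sends the set into itself. By Schauder's theorem it has a fixed point.

Repeated use of the Schauder estimates for the Neumann problem [18] shows that the resulting solution is smooth for $x\ge0$, $0<t<1$. They also show that $p_t$ and $p_{xx}$ are uniformly Hölder on $x\ge0$, $0\le t\le\tau$, for each $\tau<1$. These derivatives decay rapidly by interpolation, as do all derivatives on compact subintervals of $0<t<1$. The even extension is the required regular solution.

### A.2. Optimality and uniqueness

Consider any continuous, piecewise smooth history $0\le\rho\le1$, and write its continuity equation as $\rho_t=[\rho_x-2\rho(1-\rho)v]_x$. Its MFT action is

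$$s[\rho]=\int g^*(\rho(x,0))\,dx+\iint\rho(1-\rho)v^2\,dx\,dt,\tag{A.3}$$

where $g^*$ is the Legendre transform of $g$. Let $R[\rho]=\int_0^1\rho(0,t)\,dt$.

Let $(q,p)$ be a regular solution, and denote the right-hand side of Eq. (8) by $\mu_*$. Equation (6) gives

$$\frac d{dt}\int p\rho\,dx=-\Lambda\rho(0,t)+\int\left[2\rho(1-\rho)vp_x-\rho(1-2q)p_x^2\right]dx .$$

Integrating over time and completing the squares, we obtain

$$s[\rho]-\Lambda R[\rho]+\mu_*=\int\left[g^*(\rho)+g(p)-p\rho\right]_{t=0}dx+\iint\left[\rho(1-\rho)(v-p_x)^2+(\rho-q)^2p_x^2\right]dx\,dt .\tag{A.4}$$

Every term on the right is nonnegative, and all of them vanish for $\rho=q$, $v=p_x$. Hence $\mu_*=\max(\Lambda R[\rho]-s[\rho])$, and $q$ is a maximizer.

A second regular solution is also a maximizer. By Eq. (A.4) it has the same $p_x$, hence the same $p$ and the same initial density. For a given bounded $p_x$, Duhamel's formula shows that two bounded weak solutions $\rho$ and $q$ of Eq. (5) with the same initial data obey

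$$\|\rho-q\|_\infty(t)\le C\int_0^t(t-t')^{-1/2}\,\|\rho-q\|_\infty(t')\,dt' .\tag{A.5}$$

This forces $\rho=q$, and uniqueness follows.

All the bounds of Sec. A.1 are locally uniform in $\Lambda$ and the $w$'s. Compactness and uniqueness therefore give continuous dependence on these parameters, in the uniform norm with any exponential weight.

Finally, the variational formula gives $\mu_*(\Lambda')\ge\mu_*(\Lambda)+(\Lambda'-\Lambda)R(\Lambda)$ for all $\Lambda$ and $\Lambda'$. Since $R(\Lambda)$ is continuous, $\mu_*'=R$.

## Appendix B. Derivation of Eq. (8) from the microscopic dynamics

We follow the strategy of Kipnis, Olla and Varadhan [19,20]. The replacement estimate is proved by a martingale argument that works for any initial state on the infinite lattice.

Put $N=\sqrt T$ and measure time in units of $T$. The generator is then $N^2\mathcal L$, where $\mathcal L$ exchanges each bond at unit rate. Functions inside lattice sums are evaluated at $(i/N,t)$. We fix $\tau<1$ and $\epsilon>0$, and take the limits $N\to\infty$, $\epsilon\to0$, $\tau\to1$ in this order.

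### B.1. Change of measure

Let $f_t=\sum_ip\,\eta_i(t)$ and $d_i=p(\frac{i+1}N,t)-p(\frac iN,t)$. Define a driven process by reweighting the initial law with $e^{f_0}$ and using the exchange rates $N^2e^{d_i(\eta_i-\eta_{i+1})}$. Denote its averages by $\langle\cdots\rangle_*$. Girsanov's formula gives exactly

$$\left\langle e^{f_\tau+N\Lambda\int_0^\tau\eta_0dt}\right\rangle=\left\langle e^{f_0}\right\rangle\left\langle e^{\int_0^\tau\mathcal D\,dt}\right\rangle_*,\tag{B.1}$$

$$\mathcal D=N\Lambda\eta_0+\sum_ip_t\,\eta_i+N^2\sum_i\left[e^{d_i(\eta_i-\eta_{i+1})}-1\right].$$

Expand in $d_i=O(1/N)$. The linear term is $N^2\sum_i(d_i-d_{i-1})\eta_i$. Its coefficient at $i=0$ is $-N\Lambda+O(1)$, which cancels the bias. At the other sites the coefficient tends to $p_{xx}$. The quadratic term is $\sum_ip_x^2(\eta_i-\eta_i\eta_{i+1})+o(N)$. Using Eq. (6), we find

$$\mathcal D=\sum_ip_x^2\,(2q\,\eta_i-\eta_i\eta_{i+1})+o(N),$$

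uniformly in the configuration and in $t\le\tau$.

Put $\ell=\lfloor\epsilon N\rfloor$ and $\rho_i=\ell^{-1}\sum_{n=1}^\ell\eta_{i+n}$, and define

$$X[G]=\int_0^\tau dt\sum_iG\,(\eta_i\eta_{i+1}-\rho_i^2),\qquad Q=\int_0^\tau dt\sum_ip_x^2\,(\rho_i-q)^2\ge0 .$$

In the term of $\mathcal D$ linear in $\eta_i$, summation by parts allows us to replace $\eta_i$ by $\rho_i$. Hence

$$\int_0^\tau\mathcal D\,dt=N\int_0^\tau dt\int q^2p_x^2\,dx-Q-X[p_x^2]+O(\epsilon N)+o(N).\tag{B.2}$$

### B.2. Replacement estimate

Let $G(x,t)$ be bounded, exponentially decaying, and continuous away from $x=0$. We claim that

$$\limsup_{\epsilon\to0}\,\limsup_{N\to\infty}\frac1N\ln\left\langle e^{X[G]}\right\rangle_*\le0 .\tag{B.3}$$

Since $|\eta_i\eta_{i+1}-\rho_i^2|\le1$, approximation in $L^1$ reduces the claim to smooth $G$ with compact support.

Let $\nu_n=2(\ell-n)/[\ell(\ell-1)]$ for $1\le n\le\ell$, and $\nu_n=0$ for $n>\ell$. These weights sum to one. Write $G_{ii'}=G(\frac{i+i'}{2N},t)$. Counting the windows that contain a given pair of sites, we find, for large $N$,

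$$\sum_iG\rho_i^2=\sum_{i<i'}G_{ii'}\,\nu_{i'-i}\,\eta_i\eta_{i'}+O(\epsilon N).$$

Define $\phi_n$ by $\phi_n=0$ for $n\ge\ell$ and $2N^2(\phi_n-\phi_{n+1})=\sum_{n'>n}\nu_{n'}$. Then $|\phi_n|\le\epsilon/N$ and $|\phi_n-\phi_{n+1}|\le N^{-2}$. Put

$$U=\sum_{i<i'}G_{ii'}\,\phi_{i'-i}\,\eta_i\eta_{i'} .$$

The operator $\mathcal L$ acts on the coefficients of $U$ as the generator of two excluding walkers. By construction,

$$2N^2(\phi_{n+1}+\phi_{n-1}-2\phi_n)=\nu_n\quad(n\ge2),\qquad2N^2(\phi_2-\phi_1)=\nu_1-1 .$$

The first derivatives of $G$ cancel between opposite moves of the center of mass, and the second derivatives contribute $O(\epsilon^2N)$. Therefore

$$N^2\mathcal LU=-\sum_iG\,(\eta_i\eta_{i+1}-\rho_i^2)+O(\epsilon N).$$

Both $U$ and its explicit time derivative are $O(\epsilon^2N)$. One exchange changes $U$ by $O(\epsilon/N)$, and only $O(N)$ bonds can change it. The driven rates are $N^2[1+O(1/N)]$, so the driven generator $\mathcal L_*$ obeys

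$$e^{-U}\mathcal L_*e^U=N^2\mathcal LU+O(\epsilon N).$$

The mean-one martingale $\exp\{U_\tau-U_0-\int_0^\tau(\partial_tU+e^{-U}\mathcal L_*e^U)\,dt\}$ thus equals $\exp\{X[G]+O(\epsilon N)\}$. This proves Eq. (B.3).

Applying Eq. (B.3) to large positive and negative multiples of $G$, and using Jensen's inequality, we also get $\langle|X[G]|\rangle_*/N\to0$. The same holds with any smaller upper limit of the time integral.

### B.3. Upper and lower bounds

By Eq. (2), $N^{-1}\ln\langle e^{f_0}\rangle\to\int g(p(x,0))\,dx$. Also, the exponent on the left of Eq. (B.1) differs from $N\Lambda R$ by at most

$$N\left[|\Lambda|(1-\tau)+\int|p(x,\tau)|\,dx\right]+o(N),$$

and the bracket vanishes as $\tau\to1$.

For the upper bound, drop $Q$ in Eq. (B.2) and use Eq. (B.3) with $G=-p_x^2$. The upper limit in Eq. (1) is then at most $\mu_*$.

For the lower bound, apply Jensen's inequality to the last factor in Eq. (B.1). It remains to show that $\langle Q\rangle_*/N\to0$. Let $\varphi$ be a smooth test function with compact support.

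In the driven process, the SCGF of $N^{-1}\sum_i\varphi\,\eta_i(0)$ is $\int[g(p+\lambda\varphi)-g(p)]_{t=0}\,dx$, by Eq. (2). It is differentiable at $\lambda=0$. The initial empirical density therefore converges in probability to $g'(p(x,0))=q(x,0)$.

At later times, $N^{-1}\sum_i\varphi\,\eta_i$ has the bounded drift

$$\frac1N\sum_i\left[\varphi_{xx}\,\eta_i+2\varphi_xp_x\,(\eta_i-\eta_i\eta_{i+1})\right]+o(1),$$

and a martingale part with variance $O(1/N)$. The laws of the empirical density are consequently tight [20]. By Sec. B.2 with $G=\varphi_xp_x$, every limit point is concentrated on weak solutions $0\le\rho\le1$ of $\rho_t=[\rho_x-2\rho(1-\rho)p_x]_x$ with $\rho(x,0)=q(x,0)$.

By Eq. (A.5), the only such solution is $q$. Hence $\rho_i$ converges to the average of $q$ over a window of length $\epsilon$, and $\langle Q\rangle_*/N\to0$ as $N\to\infty$ and then $\epsilon\to0$. The two bounds coincide, so $\mu=\mu_*$.

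## Appendix C. Derivation of the virial relation (9)

The half-line Hamiltonian

$$H=\int_0^\infty\left[-q_xp_x+q(1-q)p_x^2\right]dx+hq(0,t)$$

is conserved for $0<t<1$. Indeed, the bulk terms in $dH/dt$ cancel by Eqs. (5) and (6), and the boundary terms $(p_x+h)q_t-jp_t$ vanish by Eq. (10). As $t\to1$, $q_x$ stays bounded and $p_x\to0$ for $x>0$. Dominated convergence gives $H=hr$.

Equations (5) and (6) also imply the local conservation law

$$(qp_x)_t=\left[q_xp_x-qp_{xx}-q(2-3q)p_x^2\right]_x .$$

Multiplying it by $x$ and integrating by parts, we obtain

$$\frac d{dt}\int_0^\infty xqp_x\,dx=2H-hq(0,t)-\int_0^\infty q^2p_x^2\,dx .$$

The integral on the left vanishes at $t=1$. At $t=0$ it equals $\int_0^\infty x\,\partial_xg(p)\,dx=-\int_0^\infty g(p)\,dx$, by Eq. (7). Integrating over time and using Eq. (8), we find $\mu/2+hR=2hr$. With $R=\mu'$, this is Eq. (9).

## Appendix D. Asymptotic behaviors of $s(R)$

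Let $h\to-\infty$. Using $\int\ln(1+h^2/k^2)\,dk=2\pi|h|$, we rewrite Eq. (27) as

$$2\Lambda r=\frac1\pi\int_{-\infty}^\infty\ln\frac{k^2+h^2\Phi(e^{-k^2})}{k^2+h^2}\,dk-4\kappa .$$

The integrand converges monotonically to $\ln\Phi(e^{-k^2})$, and $\kappa\to\theta(m)\sqrt{-\ln c_+}$. By Eq. (9), $\mu$ has the same limit as $2\Lambda r$, and this limit is $-s(0)$. Equation (31) now follows from $\int\ln(1-ce^{-k^2})\,dk=-\sqrt\pi\,\mathrm{Li}_{3/2}(c)$.

Similarly, $\int[1-\psi(|h/k|)]\,dk=\pi|h|/2$ turns Eq. (29) into

$$R=\frac1{\pi|h|}\int_{-\infty}^\infty\left[\psi(u)-\psi(|h/k|)\right]dk+\frac{2Y}{|h|}.\tag{D.1}$$

The function $\psi$ is Lipschitz in $1/u$, and $\psi=\pi/(2u)+O(u^{-2})$ at large $u$. For $w_0>0$, dominated convergence therefore gives

$$2h^2R\to\int_0^1\left(\frac1{\sqrt\Phi}-1\right)\frac{dE}E+2\,\theta(m)\int_1^{1/c_+}\frac{dE}{E\sqrt\Phi}.$$

An antiderivative of $1/(E\sqrt\Phi)$ is $\ln[E/(1-w_1E+\sqrt\Phi)]$. The first term on the right equals $-\ln\max(w_0,w_2)$, and the second equals $\theta(m)\ln(w_2/w_0)$. For either sign of $m$ their sum is $\ln(1/w_0)$.

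For $w_0=0$ there are two cases.

- If $m=0$, then $u\simeq|hk|$ at small $k$. The range $1/|h|<|k|<1$ contributes $h^{-2}[\ln|h|+O(1)]$ to Eq. (D.1), and the remaining range contributes $O(h^{-2})$.
- If $m>0$, the $k$ integral contributes $O(h^{-2})$. The second term of Eq. (D.1) is $h^{-2}\int_1^{e^{\kappa^2}}dE/[E(1-w_1E)]$, where $1-w_1e^{\kappa^2}=\kappa/|h|$. It again equals $h^{-2}[\ln|h|+O(1)]$.

Thus $|\Lambda|\simeq\sqrt{2\ln(1/w_0)/R}$ for $w_0>0$, and $|\Lambda|\simeq\sqrt{2\ln(1/R)/R}$ for $w_0=0$. Integration of $ds/dR=\Lambda$ yields Eq. (32).
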